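# Einstein nilradicals of corank at most five, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every n, which n-dimensional nilpotent Lie algebras of rank at least n−5 are Einstein nilradicals. Over ℂ, and up to abelian factors, exactly 97 are not. We also prove a sharp existence criterion valid in every rank, and we complete the classification of two-step Einstein nilradicals of dimension at most 9.

## 1. Results

A real nilpotent Lie algebra is an *Einstein nilradical* if it is the nilradical of an Einstein solvmanifold, or equivalently if it admits a nilsoliton metric. This depends only on the complexification [J, N1], so we work over ℂ and simply say *Einstein*. The *rank* is the dimension of a maximal torus of automorphisms. The *corank* is the dimension minus the rank.

**Previous results.** All nilpotent Lie algebras of dimension ≤ 6 are Einstein (Lauret and Will; see [L1]). Fernández Culma settled dimension 7 [FC1, FC2], using the classification of nilpotent Lie algebras in that dimension. Beyond it, only special classes have been treated, including:

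- filiform algebras of dimension 8 [A];
- algebras of dimension 8 with simple pre-Einstein derivation and nonsingular Gram matrix [KP];
- algebras of dimension ≤ 9 with a nice basis (Conti and Rossi [CR], using Nikolayevsky's criterion [N1]);
- two-step algebras of type (p,q), where p and q are the dimension and codimension of the derived algebra, when p ≤ 2 [N2] or when q ≤ 5 and (p,q) ≠ (5,5) [N1].

Our main theorem extends the rank 2, 3 and 4 tables of [FC1] to all dimensions. It assumes no nice basis and uses no earlier classification.

**Theorem 1.** *A nilpotent Lie algebra of corank ≤ 5, of any dimension, fails to be Einstein if and only if it is the direct sum of an abelian algebra and one of the 97 algebras in the table below. These are pairwise non-isomorphic. There are 12, 31, 28, 19, 6, 1 of them in dimensions 7, 8, 9, 10, 11, 12 respectively.*

Thus exactly 43 algebras of dimension 8 and rank ≥ 3 are not Einstein, and exactly 71 of dimension 9 and rank ≥ 4.

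In the table, the word ijk means [e_i,e_j] = e_k, and A, B, C stand for 10, 11, 12. We put **J = 124 346 135 256**. Each entry of the last column, added to the common brackets, defines one algebra; "none" means that nothing is added.

| Group | Common brackets | Add one of |
|---|---|---|
| I | 123 145 267 893 | none, ABC, 45A, 8A9 |
| | 123 145 267 453 | none, 89A, 678 |
| | 123 145 156 278 | none, 9AB, 789, 237 |
| | 123 145 156 783 | none, 9AB, 798 |
| II | 123 456 789 149 | 259, 176, 276 |
| | 123 134 567 158 | 169, 197, 187, 254, 264 |
| | 123 134 567 187 | 254 |
| III | 123 145 156 167 | 289, 248, 287, 893, 483, 453 |
| | 123 145 156 178 | 29A, 9A3, 783 |
| | 123 145 156 278 | 289, 247, 286, 29A, 249, 296, 9A3, 493, 793, 473, 453, 783 |
| | 123 145 156 247 | 893, 473 |
| | 123 145 156 276 | 893, 483, 783, 453 |
| | 123 145 156 783 | 246, 9A3, 493, 453 |
| | 123 145 167 289 | 2AB, AB3, 4A3, 8A3, 453, 893 |
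| | 123 145 167 248 | 9A3, 673 |
| | 123 145 167 285 | 9A3, 673 |
| | 123 145 167 893 | AB3, 453 |
| | 123 145 267 673 | 893, 483, 453 |
| | 123 145 783 9A3 | 26B, 276, 246, 265 |
| IV | 134 156 234 278 | 29A, 289, 351 |
| | 342 562 341 781 | 9A1 |
| V | J | 237, 176 |
| | J 237 | 186 |
| | J 789 | 239, 23A, 176, 1A6 |
| | J 152 | 176 |
| | J 178 | 238, 196 |
| | J 275 | 238, 176 |
| | J 786 | 196 |
| | J 247 | 238 |
| | J 157 | 237, 186 |
| | J 278 | 239, 176 |
| | J 354 | 237 |
| VI | 125 136 234 267 537 367 and [e₁,e₄] = 2e₇ | none |

The groups have 14, 9, 50, 4, 19 and 1 members. Algebra VI is 𝔤₂.₂ of [FC1].

The proof relies on the following theorem, which has no restriction on the rank.

**Theorem 2.** *Let a nilpotent Lie algebra have a basis e₁,…,e_n and real numbers d_i, with Σd_i > 0, such that [e_i,e_j] ∈ span{e_k : d_k ≥ d_i+d_j}. If*

$$\Big(\sum d_i\Big)^2>(n-1)\sum d_i^2,$$

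*then it is Einstein, and it is the only Einstein algebra with its eigenvalue type. In particular, this holds if the pre-Einstein derivation has trace greater than n−1. For every n ≥ 7, the statement becomes false if > is replaced by ≥.*

**Theorem 3.** *Every two-step algebra of type (p,q) with (p−1)(q−4) < 4 is Einstein. An algebra of type (3,6) or (5,5) is Einstein if and only if its bracket is SL_q×SL_p-unstable, or it is isomorphic to a nonzero member of the corresponding family*

$$[x_i,y_j]=a_{i-j}z_{i+j}\ \ (i,j\in\mathbb Z/3),\qquad [x_i,x_j]=a_{i-j}z_{i+j}\ \ (i,j\in\mathbb Z/5,\ a_{-k}=-a_k).$$

The unstable brackets form finitely many orbits, classified in [GT]. Theorem 3 covers all two-step algebras of dimension ≤ 9, and the type (5,5) left out in [N1].

These theorems do not give a full classification in dimension 8: ranks 1 and 2 are covered only where Theorem 2 applies. For algebras of dimension ≤ 9 with a nice basis, they overlap with [CR].

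Payne [P] related Gram matrices of structure constants to generalized Cartan matrices, and Theorem 2 may be viewed as a basis-free version of her finite-type case. The threshold was also suggested by the Kac–Moody algebra AE_n of [DHN], although no Kac–Moody theory is used. Degenerating a non-Einstein algebra to an Einstein one is an idea from [N1].

## 2. Preliminaries

Let n ≥ 3, E = (ℂⁿ)\*, G = GL(E) and 𝔤 = Lie G. Let V ⊂ Λ²E⊗E\* consist of the brackets μ with tr μ(x,·) = 0 for all x. It is an irreducible G-module containing all nilpotent brackets.

The weights of V are the ε_i and the *triples* (ij|k) = ε_i+ε_j−ε_k, where i, j, k are distinct. We call i, j the *inputs* and k the *output*, and abbreviate the triple to ijk when the indices are digits. It corresponds to the structure constant c_{ij}^k. The set of weights occurring in μ is supp μ.

We identify ℝⁿ with the real diagonal matrices and write Σx for the coordinate sum of x. For a root ρ = ε_u−ε_v, let E_ρ ∈ 𝔤 be the root vector.

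The moment map m(v) is the Hermitian matrix with tr(m(v)X) = ⟨Xv,v⟩. Put F(v) = |m(v)|²/|v|⁴. We use four known facts.

**(F1)** [H, J, L1, L2] A nonzero nilpotent bracket is Einstein if and only if its orbit contains a critical point μ₀ of F. For such a point put

$$s=1/F(\mu_0),\qquad b=s\,m(\mu_0)/|\mu_0|^2 .$$

Then bμ₀ = μ₀ and |b|² = tr b = s. Moreover φ = I−b is a positive definite derivation, the pre-Einstein derivation. Its spectrum, up to scale, is the eigenvalue type.

**(F2)** [K, Ne] Let T be a diagonal torus with centralizer L. Every nonzero vector of V^T is L-conjugate to some z+z′ with the following properties. For a Hermitian β ≠ 0 in Lie L with rational eigenvalues, βz = |β|²z, and z′ is a sum of β-eigenvectors with larger eigenvalues. The vector z is semistable for the reductive group L′ whose Lie algebra is the orthogonal complement of β in its centralizer in Lie L.

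**(F3)** [Ne; GRS, Ch. 6] A critical point minimizes F on its orbit closure. The minimizers of F on an orbit closure form one ℂ\*U(n)-orbit.

**(F4)** [N1, Thm 3; FC2, §2] Call a nilpotent bracket *nice* if its support S consists of triples with pairwise inner products ≤ 1. Let U be the Gram matrix of S. A nice bracket is Einstein if and only if Ux = (1,…,1)ᵗ has a positive solution. In that case it is critical after rescaling the basis, and b = Σx_αα.

We also need an elementary bound:

$$h\cdot\alpha\ge1\ \text{ for all }\alpha\in\operatorname{supp}\mu\quad\Longrightarrow\quad F\ge |h|^{-2}\ \text{ on }\overline{G\mu}\setminus\{0\}.\tag{1}$$

Indeed, the sum of the weight spaces with h·α ≥ 1 is stable under a parabolic subgroup P, and tr(m(v)h) ≥ |v|² on it. Now use G = U(n)P and the Cauchy–Schwarz inequality.

## 3. A normal form, and the proofs of Theorems 2 and 3

**Lemma 4.** *If u,v ∈ V and v ⊥ 𝔤u, then tr(m(u)m(v)) ≤ |u|²|v|².*

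*Proof.* Let X_a be an orthonormal basis of the Hermitian matrices, and put Ω = ΣX_a⊗X_a. The highest weight λ of V has |λ|² = 3. On a summand of V⊗V with highest weight κ, the operator Ω acts by c(κ)/2−c(λ). Here c(κ) = κ·(κ+2ϱ) is the Casimir eigenvalue and ϱ is the half-sum of the positive roots.

Every weight of Λ²V is ≤ 2λ−α for some simple root α with λ·α ≥ 1. The weight 2λ−α is dominant, and c is increasing on dominant weights. Hence on Λ²V

$$\Omega\le\max_\alpha\big(|\lambda|^2-2\lambda\cdot\alpha+\tfrac12|\alpha|^2-\varrho\cdot\alpha\big)\le 1 .$$

Apply this to w = u⊗v−v⊗u. Since v ⊥ 𝔤u, we have |w|² = 2|u|²|v|² and ⟨Ωw,w⟩ = 2 tr(m(u)m(v)). ∎

**Lemma 5.** *Let μ ≠ 0 be a nilpotent Lie bracket and T a torus of automorphisms. In a suitable basis μ = μ₀+ν, where μ₀ is a critical nilpotent Lie bracket, b and T are diagonal, and for some D ∈ ℝⁿ:*

*(a) T fixes μ₀ and ν, and Dμ₀ = 0;*

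*(b) b·θ ≥ 1 and D·θ > 0 for all θ ∈ supp ν;*

*(c) ν ⊥ 𝔤μ₀.*

*These conditions imply*

$$1\le b\cdot\theta\le s\qquad(\theta\in\operatorname{supp}\nu).\tag{2}$$

*Proof.* Diagonalize T and apply (F2). Let μ₀ ≠ 0 have minimal norm in the closure of L′z. The matrix m(μ₀) commutes with T and β and is orthogonal to Lie L′. It is therefore a multiple of β, so μ₀ is critical and b = β/|β|².

By the Hilbert–Mumford criterion, after moving μ by L′, some one-parameter subgroup of L′ takes z to μ₀ in the limit. This subgroup lies in the stabilizer of μ₀ in L′, which is self-adjoint by the Kempf–Ness theorem. After conjugation it therefore has a Hermitian generator D₀, for which z−μ₀ has positive weights.

Put D = D₀+N(b−I) with N large, and diagonalize T, b and D by a unitary change of basis. This gives (a) and (b). Since μ₀ = lim_{t→∞} e^{−tD}μ, it is a nilpotent Lie bracket.

To obtain (c), take the component of ν of lowest D-degree k that is not orthogonal to 𝔤μ₀. The space 𝔤μ₀ is graded by T, b and D. So the projection of this component to 𝔤μ₀ is Xμ₀, where X commutes with T, has D-degree k, and has nonnegative b-degrees. Replace μ by e^{−X}μ. This removes the projection, changes nothing else in degrees ≤ k, and preserves (a) and (b). Finitely many such steps give (c).

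Finally, each b-homogeneous component of ν is orthogonal to 𝔤μ₀. Lemma 4, applied to μ₀ and that component, gives (2). ∎

**Lemma 6.** *Suppose μ₀ is critical and μ = μ₀+ν satisfies (a) and (b). Then μ is Einstein if and only if μ ≅ μ₀. If (c) also holds, this happens if and only if ν = 0.*

*Proof.* By (1) with h = b, the point μ₀ minimizes F on the closure of Gμ. The first claim follows from (F1) and (F3).

The affine space μ₀+(𝔤μ₀)^⊥ meets Gμ₀ near μ₀ only at μ₀. Under (c), it contains the curve e^{−tD}μ, which tends to μ₀. This gives the second claim. ∎

**Proof of Theorem 2.** We may assume the algebra is not abelian. Put h = (1,…,1)−td with t = Σd_i/Σd_i². Then h·α ≥ 1 on the support, and

$$|h|^2=n-\Big(\sum d_i\Big)^2\Big/\sum d_i^2<1 .$$

By (1), the bracket μ₀ of Lemma 5 has s < 1. So ν = 0 by (2), and the algebra is Einstein.

Lemma 4 also shows that Z = {v : bv = v} contains no nonzero vector orthogonal to 𝔤μ₀. Hence the orbit of μ₀ under the centralizer of b is Zariski open in Z. There is only one such orbit, and the eigenvalue type determines b up to conjugacy. This proves uniqueness.

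A pre-Einstein derivation ψ satisfies tr ψ² = tr ψ [N1]. So its eigenvalues satisfy the hypothesis when tr ψ > n−1.

For sharpness, take (J 176)⊕ℂ^{n−7} with d = (1,1,1,2,2,3,2,…,2). Equality holds, and this algebra is not Einstein (§7). ∎

**Proof of Theorem 3.** Take d_i = 1 on the generators and d_i = 2 on the derived algebra. Then

$$\Big(\sum d_i\Big)^2-(n-1)\sum d_i^2=4-(p-1)(q-4).$$

This proves the first claim. For types (3,6) and (5,5), it shows that the vector h above has |h| = 1. Let H = SL_q×SL_p act on the space Z of two-step brackets.

Suppose μ is H-unstable. In some basis there is a diagonal X ∈ Lie H with X·α ≥ 1 on supp μ. Since X ⊥ h, the vector (h+εX)/(1+ε) has norm less than 1 for small ε > 0. By (1) and (2), μ is Einstein.

Suppose μ is semistable. A minimal vector μ₀ in the closure of Hμ is critical, with F(μ₀) = 4/q+1/p = 1. By (1) and (F3), μ is Einstein if and only if μ ≅ μ₀.

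It remains to show that the displayed family 𝔠 consists of minimal vectors and meets every closed orbit. Its members are nice, so their moment maps are diagonal. By cyclic symmetry these are scalar on the generators and on the derived algebra. So all members are minimal vectors.

Hence 𝔠 meets the null cone only in 0, and the map 𝔠 → Z//H is finite. The irreducible variety Z//H has dimension 3 for type (3,6) and dimension 2 for type (5,5) [V, GT]. This equals dim 𝔠, so the map is onto. ∎

## 4. Reduction to a nice limit

In §§4–6, μ is a non-Einstein bracket of corank ≤ 5. Apply Lemma 5 with T a maximal torus. Then ν ≠ 0, so **s ≥ 1** by (2).

Choose a maximal torus T₀ of Aut(μ₀) that contains T and whose Lie algebra contains φ and D. In an eigenbasis of T₀, let Λ₀ ⊂ Λ ⊂ ℝⁿ be the annihilators of T₀ and T. Then dim Λ ≤ 5. Since D vanishes on Λ₀ but not on Λ, we have **dim Λ₀ ≤ 4**.

By maximality of T₀, the support of μ₀ spans Λ₀. Since b is trace-orthogonal to all derivations of μ₀, it is the unique vector of Λ₀ with b·α = 1 on supp μ₀. The quadratic form Q(x) = |x|²−(Σx)² has Q(b) = s−s² ≤ 0. Thus

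$$Q\text{ is not positive definite on }\Lambda_0.\tag{3}$$

Since φ > 0, all b_i < 1. So every weight with b·α ≥ 1 is a triple, and no two such weights have sum ε_j+ε_l. The inner product ("product") of two distinct such triples is therefore one of the following:

- **2**, if they differ by a root;
- **1**, if they share exactly one index, in the same role;
- **0**, if they are disjoint or *chained*, that is, of the form (ij|k), (ik|l);
- **−1**, if they are (ij|k), (kl|m) with five distinct indices.

The monomials in the Jacobi equations correspond exactly to the pairs with product −1. Pairs with the same sum belong to the same equation.

**Lemma 7.** *μ₀ is nice in some eigenbasis of T₀.*

*Proof.* Let W_a be the weight spaces of T₀; no weight is zero, since φ > 0. Put r = Σ(dim W_a−1). A *component* is a nonzero map W_a×W_{a′} → W_{a+a′} given by μ₀. Its *mean weight* is the average of all triples of that shape. If the mean weights span a space of dimension t, then r+t = dim Λ₀ ≤ 4. Triples with product 2 lie in the same component, so it suffices to make each component nice.

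Any three mean weights are linearly independent. Otherwise one would lie between the other two, since all have coordinate sum 1. Sum the coordinates over each W_a. The entry −1 then shows that all three components have the same target, and the remaining entries show that they have the same sources.

If r = 0 there is nothing to prove. Three cases remain.

*Case t = 1.* There is one component, and b is a multiple of its mean weight. In terms of the dimensions of the weight spaces involved, 1/s equals 1/n₁+1/n₂+1/n₃, or 4/n₁+1/n₃ if the sources coincide. Since r ≤ 3, this exceeds 1, contradicting s ≥ 1.

*Case t = 2.* There are two components, and r ≤ 2. Each is a scalar, a vector or covector in one weight space, or a 2×2 matrix involving two planes W, W′. (A 2-form on ℂ³ counts as a vector.)

Two vectors or covectors can always be made multiples of coordinate ones. If exactly one component is a matrix, the other marks at most one line, say in W. Adapt a basis of W to this line, and also to the line marked by the matrix if it has rank one. A suitable basis of W′ then makes the matrix monomial.

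If both components are matrices, they are ad x: W → W′ and a pairing W×W′ → ℂy. If ad x is invertible, the Jacobi identity makes the form [[x,w],w′] on W symmetric, and we diagonalize it. If ad x has rank one, take bases adapted to its kernel and image. By the Bruhat decomposition, they can be chosen to make the pairing monomial.

*Case t = 3, r = 1.* There is one plane W, with root ρ. Each component that is linear in W marks a line of W, its image or its kernel. If at most two lines are marked, we are done. Suppose that three components mark distinct lines, and let ω₁, ω₂, ω₃ be their mean weights.

A linear component with mean weight ω has triples ω±ρ/2. So |ω|² = 5/2, and the list of products gives ω·ω′ = ±1/2 for distinct linear components. If ω_i·ω_j = 1/2 for all i ≠ j, then Q is positive definite on Λ₀ = span(ρ,ω₁,ω₂,ω₃), contrary to (3).

So we may assume ω₁·ω₂ = −1/2. Put δ = ω₁+ω₂. These two components contribute the determinant of their marked lines to the Jacobi equation of weight δ. This term is nonzero, so it must be cancelled. Hence another component contains a triple γ with γ·δ = 2.

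Every other linear component has ω·δ ≤ 1. So the component of γ is not linear in W, and γ is its mean weight. The equation δ·x = 2Σx now holds for ω₁, ω₂ and γ, which span the mean weights. Thus δ·ω₃ = 2, a contradiction. ∎

Fix such a basis. By (F4) we can rescale it so that μ₀ is critical, with the same b. Conditions (a) and (b) persist, and we restore (c) as in Lemma 5. Write **S₀ = supp μ₀** and **S₁ = supp ν**. We use two tools.

**Bad roots.** Call a root ρ *bad* if α+ρ ∈ S₁ for some α ∈ S₀. Since ν ⊥ E_ρμ₀, there are then at least two such α. Each has α·ρ = −1. By (2), we have 0 ≤ b·ρ ≤ s−1. Also, if a root ρ has product ±2 with a triple of S₀, then b·ρ = ±φ_i for some i.

**Heights.** Suppose dim Λ₀ = 4. Then Λ = Λ₀⊕ℝe for a unit vector e ⊥ Λ₀ with D·e > 0. The *heights* θ·e of the triples θ ∈ S₁ are positive. Their ratios are rational, because Λ₀ is a rational subspace. A triple of S₁, or a bad root, is determined by its products with S₀, since its norm is known and its height is positive.

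## 5. First case: no two triples of S₀ have product −1

For a set S of triples with pairwise products 0 or 1, let Γ(S) be the graph joining the pairs with product 1. We write + for the disjoint union of graphs.

The Gram matrix of S is 3I plus the adjacency matrix. A graph on at most five vertices has least eigenvalue at least −√6. So any five or fewer such triples are independent, and |S₀| = dim Λ₀ ≤ 4.

If the complement of Γ(S₀) were a forest, the Gram matrix of Q on S₀ would be a Cartan matrix of finite type, contrary to (3). So Γ(S₀) is 3K₁, the claw K₁,₃, or a four-vertex graph with at most two edges.

Write b = Σx_αα as in (F4). The claw has x = 0 at its centre, so it is excluded. For the other graphs,

- x = 1/3 at an isolated vertex;
- x = (1/4, 1/4) on an isolated edge;
- x = (2/7, 1/7, 2/7) on a path with three vertices.

### 5.1. There is no bad root

Every θ ∈ S₁ has products ≤ 1 with S₀, and Σx_α(α·θ) ≥ 1. So all these products equal 1, except that one may be 0 when Γ(S₀) = 4K₁.

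If |S₀| = 4, then S₁ is a single triple. Only the case 4K₁ needs comment. There the possible squared heights are 5/3 and 2, whose ratio is not a rational square. Two different triples of squared height 2 would be at squared distance 2/3, which is not an integer.

If |S₀| = 3, the vectors θ−b, for θ ∈ S₁, have squared norm 2, are orthogonal to Λ₀, and lie in an open half-plane. Their mutual products are θ·θ′−1.

If none of these is positive, then |S₁| ≤ 2, and θ·θ′ ∈ {0,1} for distinct θ, θ′. Otherwise some difference ρ = θ′−θ is a root orthogonal to Λ₀. Integrality of the products leaves only b±ρ as candidates for a third triple, and these vectors are not integral. So S₁ = {θ,θ′}. Since E_ρμ₀ = 0, a suitable exp(tE_ρ) removes θ′.

In all cases, therefore, Γ(supp μ) is one of

$$K_{1,3},\quad K_{1,3}+K_1,\quad K_{2,3},\quad K_{1,1,3},\quad\text{or a cone over a four-vertex graph with at most two edges.}\tag{4}$$

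The triples are independent, so all coefficients can be scaled to 1. We list these algebras in §7.

### 5.2. There is a bad root ρ = ε_u−ε_v

Choose α₁, α₂ ∈ S₀ with θ_i = α_i+ρ ∈ S₁. Each α_i either has input v and omits u, or has output u and omits v.

*Step 1: |S₀| = 4, and the products of ρ with S₀ are (−1,−1,1,1).*

A product −2 would give b·ρ < 0. Suppose some α₃ has product 2, so that α₃ = (ux|v). Since products within S₀ are 0 or 1, we may write α₁ = (vx|y) and α₂ = (tx|u).

The roots θ₁−α₃ = ε_v−ε_y and θ₂−α₃ = ε_t−ε_u are then bad. Neither has product −1 with α₁ or α₂. So a fourth triple has product −1 with both, and it has the form (uy|·), (y·|t) or (u·|v). The first has negative product with α₂. The second contradicts φ_t < φ_y. The third contradicts niceness.

So all products lie in {−1,0,1}. Any two of the x_α have sum greater than any single one. Hence b·ρ ≥ 0 forces the claim.

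*Step 2: ν satisfies the linearized Jacobi identity at μ₀.*

Put a_{ij} = α_i·α_j. Call an edge between {α₁,α₂} and {α₃,α₄} a *cross edge*. Suppose a₁₃ = 1. Then ρ′ = θ₁−α₃ is bad, and its products with S₀ are

$$(1,\ a_{12}-1-a_{23},\ -1,\ a_{14}+1-a_{34}).$$

Step 1 gives a₁₂ = a₂₃ and a₁₄ = a₃₄. As there are at most two edges, all four numbers vanish. So a cross edge must be the only edge. In particular, Γ(S₀) contains no path with three vertices.

A vector y ∈ Λ whose products with S₀ form the vector p has squared height |y|²−pᵗU⁻¹p. The possible values on S₁ are:

| Γ(S₀) | θ = α + bad root | other θ |
|---|---|---|
| 4K₁ | 2/3 | 5/3, 2 |
| K₂+2K₁ | 5/6, 1/3 | 11/6 |
| 2K₂ | 1 | 2 |

No two entries of a row have a ratio that is a rational square. So all heights are equal and ν is D-homogeneous, which proves the claim.

*Step 3: a₁₂ = 1, and hence there is no cross edge.*

Suppose a₁₂ = 0, and put δ = α₁+α₂+ρ. The linearized Jacobi equation of weight δ is a nontrivial linear equation in the coefficients of those δ−α_i that are triples. These are θ₁ and θ₂, together with α₂+ρ′ if there is a cross edge α₁α₃.

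The vector E_ρμ₀, together with E_{ρ′}μ₀ in the latter case, gives a basis of the solutions supported on these triples. Since ν is orthogonal to this basis, its coefficients on these triples vanish. This is a contradiction.

*Step 4: the configurations.*

Each of α₃, α₄ has input u and omits v, or has output v and omits u. Each is disjoint from or chained to each of α₁, α₂. There are three possibilities.

- Let α₁, α₂ be (vx|y), (vx′|y′). A triple with output v must be (xx′|v). A triple with input u must be disjoint from α₁ and α₂. So {α₃,α₄} consists of (ut|w) and one of (ut′|w′), (uw|w′), (xx′|v).
- Let α₁, α₂ be (xy|u), (x′y′|u). A triple with input u cannot be chained to both. So α₃, α₄ are (tw|v), (t′w′|v), on new indices.
- Let α₁, α₂ be (vx|y), (tx|u). Then both α₃ and α₄ must have the form (ut|·), contradicting niceness.

This leaves four configurations. By the table of heights, every element of S₁ comes from a bad root. By Step 3, a second bad root would require Γ(S₀) = 2K₂ and products (1,1,−1,−1). It would equal ρ+(α₁+α₂−α₃−α₄)/2, which is not integral in these configurations. Thus S₁ = {θ₁,θ₂}.

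A suitable exp(tE_ρ) removes θ₂. It does not remove θ₁, because ν is not a multiple of E_ρμ₀. Scaling the five remaining coefficients to 1 gives **group IV**, with v = 1 and u = 2.

## 6. Second case: two triples of S₀ have product −1

The corresponding Jacobi monomial must cancel against another. By niceness, after relabelling, S₀ contains

$$J=\{\alpha_1,\alpha_2,\alpha_3,\alpha_4\}=\{124,\ 346,\ 135,\ 256\}.$$

Put δ = α₁+α₂ = α₃+α₄ = ε₁+ε₂+ε₃−ε₆. The vectors δ, α₁−α₂, α₃−α₄ form an orthogonal basis of span J, with squared norms 4, 8, 8.

Let y be a triple with b·y ≥ 1. Put p_i = y·α_i and σ = y·δ = p₁+p₂ = p₃+p₄. The coordinates of y satisfy

$$y_4=y_1+y_2-p_1,\qquad y_5=y_1+y_3-p_3,\qquad y_6=y_1+y_2+y_3-\sigma .$$

Solving these equations gives the following list, up to the symmetry 2↔3, 4↔5. Here 7, 8, 9 stand for arbitrary distinct indices above 6.

| (p₁,p₂,p₃,p₄) | triples |
|---|---|
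| (1,1,1,1) | 237, 176 |
| (0,0,0,0) | 789, 152 |
| (1,0,1,0) | 178, 275 |
| (0,1,0,1) | 786, 247, 231 |
| (1,0,0,1) | 157, 278, 354 |
| (1,−1,1,−1) | 167 |
| (1,−1,−1,1) | 273, 574 |

**Lemma 8.** *S₀ is J, or J∪{237,176}, or J∪{γ} with γ in rows 2–5 of this list.*

*Proof.* For γ ∈ S₀∖J, the part γ^⊥ orthogonal to span J satisfies

$$|\gamma^\perp|^2=3-\frac{\sigma^2}{4}-\frac{(p_1-p_2)^2+(p_3-p_4)^2}{8}\ \ge 2 .$$

All these vectors lie on one line. The functional 2Σx−δ·x vanishes on span J and takes the value 2−σ at γ.

Suppose this functional vanishes on Λ₀. Then b = δ/2, and every γ is in row 1. Since Σx_γγ^⊥ = 0 with all x_γ > 0, the set S₀∖J is empty or equals {237,176}.

Otherwise all γ^⊥ point in the same direction, and |γ^⊥|²/(2−σ)² does not depend on γ. Its possible values are

- 5/2 for σ = 1;
- 3/4, 5/8 or 1/2 for σ = 0;
- 5/18 for σ = −1;
- 1/8 for σ = −2.

So all γ have the same σ and the same γ^⊥. Distinct triples of S₀ are at squared distance at least 4. Two of them can therefore occur only for the value 1/2, and with opposite products. Up to symmetry, they are {167,457} or {273,475}.

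In either case the Jacobi identity lets us scale the four coefficients of J to 1. In the first case, applying ad e₁ to e₆ = [e₃,e₄] = [e₂,e₅] gives [e₁,e₆] = [e₅,e₄] = [e₄,e₅]. So these brackets vanish, a contradiction. In the second case, [e₇,e₂] = ce₃ with c ≠ 0 gives [e₇,e₄] = ce₅. Then 0 = [e₇,[e₂,e₄]] = 2ce₆, again a contradiction.

So there is just one γ. It has no product −1 with J, since that Jacobi monomial could not cancel. ∎

### 6.1. S₀ = J∪{237,176}

Here s = 1, so by (2) the bracket μ is graded by φ. The eigenspaces are P = ⟨e₁,e₂,e₃⟩, a space W, and ℂe₆, with eigenvalues 1/2, 1, 3/2.

The brackets give a composite map Λ²P → W → P\*. Identifying Λ²P with P\*, we obtain an endomorphism M. It is traceless by the Jacobi identity. It is invertible, because this holds for the limit μ₀. So W is the sum of Λ²P and an abelian factor, and M determines the algebra, up to conjugation and scaling of M.

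If M were diagonalizable, μ would have support S₀ in some basis. It would then be Einstein by (F4), with all x_α = 1/6. Hence M has eigenvalues proportional to (1,1,−2) and a nontrivial Jordan block. This is **algebra VI**.

### 6.2. S₀ = J or J∪{γ}

The values of b and s are as follows. In the last line, α and α′ are the two triples of J having product 1 with γ.

| S₀ | b | s |
|---|---|---|
| J | δ/2 | 1 |
| γ in row 2 | δ/2+γ/3 | 4/3 |
| γ in rows 3–5 | δ/2+γ/5−(α+α′)/20 | 11/10 |

*Claim: there is no bad root.*

We first show that a bad root ρ has no product ±2 with S₀. Such a product requires b·ρ = φ_i ≤ s−1 for some i. By the table, this is possible only for γ = 152 and b·ρ = 1/6. In that case φ = (1,5,3,6,4,9,6,…,6)/6.

The functional b·x−Σx vanishes on Λ₀ and is positive at ρ, so it is a positive multiple of the height. The part ν′ ≠ 0 of ν with b-eigenvalue 7/6 is therefore its lowest part. It satisfies the linearized Jacobi identity.

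The possible triples of ν′ are 132, 154, (15|z) with z > 6, and 236. Modulo 𝔤μ₀ we can remove all but the last, by redefining e₅ and e₂ through [e₁,e₃] and [e₁,e₅]. The Jacobi identity for e₁, e₃, e₅ then kills the last. So ν′ ∈ 𝔤μ₀, contrary to (c).

Thus all products of ρ with S₀ lie in {−1,0,1}. At least one triple of J has product −1 with ρ, so δ·ρ ≤ 0. The inequality b·ρ ≥ 0 now forces δ·ρ = 0, and also γ·ρ ≥ 0 if γ is present.

Consequently two triples of J have product −1 with ρ, and the other two have product 1. So ρ is ±(ε₂−ε₃) or ±(ε₄−ε₅). Up to symmetry, S₁ contains 125 and 246. Then both ε₂−ε₃ and ε₄−ε₅ are bad.

Let c_i be the coefficient of α_i in μ₀. The Jacobi identity gives c₁c₂ = c₃c₄. The two root vectors send μ₀ to vectors supported on {125,246}, with coefficients (c₃,c₂) and (−c₁,c₄). Their determinant is 2c₁c₂ ≠ 0. So ν cannot be orthogonal to both, which proves the claim.

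Every θ ∈ S₁ therefore has products ≤ 1 with S₀. The condition b·θ ≥ 1 forces θ = (23|z) or (1z|6), with z > 6.

If S₀ = J, then ν is given by [e₂,e₃] = w and [e₁,z] = ℓ(z)e₆, for a vector w and a covector ℓ on ⟨e₇,…,e_n⟩. The Jacobi identity says ℓ(w) = 0. This gives J 237, J 176 and J 237 186.

If γ is in row 2, the condition is θ·γ ∈ {0,1}. The two values cannot both occur, since b·θ−1 is a fixed multiple of the height. If γ is in rows 3–5, the condition is θ·γ = 1. In either case S₁ is a single triple.

Running through the ten triples γ gives the other sixteen members of **group V**; γ = 231 gives none. All coefficients can be scaled to 1, because the only linear relation among the triples is α₁+α₂ = α₃+α₄, and c₁c₂ = c₃c₄.

## 7. End of the proof of Theorem 1

### The algebras with a graph in (4)

Suppose a triple, say 123, is adjacent to all the others. Each other triple is then (1p|q), (2p|q) or (pq|3), with p,q > 3. Draw these as a red arrow p→q, a blue arrow p→q, and a green edge pq. The list of products in §4 and nilpotency give these rules:

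1. Arrows of one colour form disjoint directed paths. Two of them are adjacent in Γ unless they are consecutive.
2. A red and a blue arrow are either disjoint, or share only their tails, or share only their heads. They are adjacent exactly when they meet.
3. Green edges are pairwise disjoint and pairwise adjacent.
4. A green edge containing the head of an arrow also contains its tail. It is adjacent to the arrow exactly when it contains the tail only.

Interchanging 1 and 2, assume that there are at least as many red arrows as blue ones.

Three edges with no adjacency give the four claws of **group I**. Adding a triple that is disjoint from or chained to each triple of a claw gives the other ten members of that group.

For four edges with at most two adjacencies, the red paths have lengths (3), (2,1), (2), (1,1) or (1). Adding the remaining edges by rules 1–4 gives respectively 6, 3, 23, 13 and 7 configurations. They are listed in this order in **group III**, with two omitted:

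$$123\ 145\ 156\ 247\ 276\ \cong\ J\ 237,\qquad 123\ 145\ 167\ 453\ 673\ \cong\ J\ 176 .$$

For the first isomorphism, use the vectors e₁±ie₂ and e₅±ie₇. For the second, use e₄±ie₆ and e₅±ie₇.

Finally, consider K₂,₃ and K₁,₁,₃. Three mutually orthogonal triples of a nilpotent algebra are, after relabelling, 123 456 789 or 123 134 567. Up to symmetry, a common neighbour is 149 in the first case, and one of 158, 187, 254 in the second. The pairs of common neighbours with product 0 or 1 give **group II**.

Hence every non-Einstein algebra of corank ≤ 5 is in the table, up to an abelian factor.

### No listed algebra is Einstein

Each entry, with any abelian factor, has corank ≤ 5, since its support spans at most five dimensions. Its support splits as S₀∪S₁ as in §§5–6. For algebra VI, take S₁ = {367}.

By (F4), the part μ₀ supported on S₀ is critical after rescaling the basis. The triples θ of S₁ satisfy b·θ ≥ 1 and are independent modulo span S₀. So some D has product 0 with S₀ and product 1 with S₁. Conditions (a) and (b) hold, with T trivial.

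In groups I, II, III and V the bracket is nice, so (c) holds as well. In group IV, a suitable exp(tE_ρ) achieves (c) and leaves ν ≠ 0. For algebra VI, we have μ ≇ μ₀ because M is not diagonalizable. By Lemma 6, none of these algebras is Einstein.

### The entries are pairwise non-isomorphic

Set aside group IV, algebra VI and J 237 186. For each of the other 91 entries, solve the equations d_i+d_j = d_k, one for each bracket. In each case no equality d_u = d_v is forced for u ≠ v. So the diagonal torus has distinct weights and is maximal. By conjugacy of maximal tori, the support up to permutation of the indices is an isomorphism invariant. These 91 supports are inequivalent by construction.

In the remaining six entries, the diagonal torus has a repeated weight but is still maximal:

- In group IV, the repeated weight space contains three distinct marked lines.
- In J 237 186, any complement to ℂe₇ in ⟨e₇,e₈⟩ is carried to ℂe₈ by an automorphism e₈ ↦ e₈+ce₇.
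- Algebra VI has rank 2 [FC1].

So these six differ from the other 91. The dimensions of the terms of their lower central series distinguish them from each other. ∎

As a check, the twelve entries of dimension 7 agree in number with the non-Einstein algebras of rank ≥ 2 in [FC1]: nine of rank 2 and three of rank 3. The entries 3.1(i₀) and 3.1(i₁) there are both isomorphic to J 237.
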